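\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\uns}{\mathsf{unsettled}}
\newcommand{\dtc}{\mathsf{detached}}
\newcommand{\nds}{\mathsf{ends}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{opt}}

\title{Sharper Bounds for Two Distances between Fully-Labelled Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The history of a tumor can be described by a rooted tree with a distinct label on every node. Bernardini et al.\ [CPM 2019] proposed two ways of comparing such trees: the permutation distance, which only allows relabelling nodes, and the rearrangement distance, which also allows moving subtrees. Bernardini, Bonizzoni and Gawrychowski [CPM 2020] proved that computing the former is equivalent to bipartite matching up to polylogarithmic factors, and that the latter can be approximated within a constant. Their analysis gives the factor 224, and the factor 4 was known when one of the trees is binary.

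We improve both results. For the rearrangement distance between arbitrary trees on $n$ nodes, we give a $(2+\eps)$-approximation in $\cO(n/\eps)$ time, and then go below the factor two with a deterministic polynomial-time algorithm of ratio $36/19<1.895$. We also prove that achieving any constant ratio below $47/46$ is NP-hard, even for trees of height three, so there is no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. For the permutation distance we remove the polylogarithmic loss: a bipartite matching algorithm that takes $f(m)$ time on $m$ edges yields an $\cO(f(n))$ time algorithm, whenever $f(m)/(m\log 2m)$ is nondecreasing.
\end{abstract}

\section{Introduction}

In a classical phylogeny only the leaves have names. A tree describing the progression of a cancer is different: each of its nodes stands for a mutation, so the tree is fully labelled. Such trees are inferred from noisy data~\cite{scite}, and one often has to say how far apart two candidates are. Several measures have been designed for this purpose~\cite{govek,bourque,nniplus}.

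We study the two measures introduced by Bernardini, Bonizzoni, Della Vedova and Patterson~\cite{BBDP}. They apply to rooted trees whose nodes are identified with the elements of $[n]=\{1,\ldots,n\}$, and rest on the following operations.
\begin{itemize}
\item \textbf{link-and-cut operation}: choose a non-root node $v$ and a node $w$ outside the subtree of $v$, and make $w$ the parent of $v$. The size of this operation is 1.
\item \textbf{permutation operation}: choose a permutation $\pi$ of $[n]$ and rename every node $u$ to $\pi(u)$. The size $\|\pi\|$ of this operation is the number of $u$ with $\pi(u)\neq u$.
\end{itemize}
If $T_1$ and $T_2$ are isomorphic as unlabelled rooted trees, their \emph{permutation distance} $d_\pi(T_1,T_2)$ is the least size of a permutation operation turning $T_1$ into $T_2$. If $T_1$ and $T_2$ have the same root, their \emph{rearrangement distance} $d(T_1,T_2)$ is the least total size of a sequence of operations of both kinds that turns $T_1$ into $T_2$ and never renames the root.

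The paper~\cite{BBDP} gives a cubic algorithm for $d_\pi$, shows that computing $d$ is NP-hard, and approximates $d$ within a factor of 4 when one of the trees is binary. Bernardini, Bonizzoni and Gawrychowski~\cite{BBG} made progress on both distances. They compute $d_\pi$ in $\cO(n\log^2 n+f(n)\log n)$ time, where $f(m)$ is the time needed to find a maximum matching in a bipartite graph with $m$ edges, and they reduce computing the size of a maximum matching to computing $d_\pi$ in linear time. They also give a linear-time constant-factor approximation of $d$ for arbitrary trees. The constant is left implicit, and composing the bounds for the four steps of their algorithm gives $4+10+30+180=224$. Since then, $f(m)$ has dropped to $m^{1+o(1)}$~\cite{flow}, and a recent preprint~\cite{wice} announces $m\log^{\cO(1)}m$ expected time. For the rearrangement distance we know of no later improvement, and of no result on the hardness of approximation.

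This leaves two questions. How well can the rearrangement distance be approximated? And, now that matching is so fast, does the permutation distance really need the additional logarithmic factors?

We start with the second question, which has a short answer. In Section~\ref{sec:perm} we compute $d_\pi$ in $\cO(f(n))$ time, assuming that $f(m)/(m\log 2m)$ is nondecreasing. We use the same recurrence as~\cite{BBG}, but evaluate it on a compressed tree of linear size and bound the total cost of the matchings by a telescoping sum.

Our main results concern the first question. In Section~\ref{sec:two} we obtain a $(2+\eps)$-approximation in $\cO(n/\eps)$ time. The nodes that a solution pays for form a vertex cover of a suitable conflict graph, but a node of the cover may cost 2 rather than 1. We show that the method of Nemhauser and Trotter~\cite{NT} absorbs this extra cost, so that the factor two is lost only once. In Section~\ref{sec:below} we lower the ratio to $36/19$ by rounding a linear program. Cutting its solution at a threshold, as is usual for problems of this kind~\cite{hochbaum}, again gives the factor two, and the obstacle is the variables of value close to $1/2$. We round those by letting the nodes of $T_1$ propose their images and the nodes of $T_2$ choose among the proposals, in the spirit of contention resolution~\cite{FV}. The new ingredient is a way of passing the random choices down both trees, so that a node usually agrees with its parent while competing proposals are never positively correlated. Finally, in Section~\ref{sec:hard} we show that every constant ratio below $47/46$ is NP-hard to achieve. We do not determine the best possible ratio, which lies between $47/46$ and $36/19$ unless $\mathrm{P}=\mathrm{NP}$.

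\section{Preliminaries}

Let $T_1$ and $T_2$ be rooted trees on $[n]$. The parent of $v$ is denoted by $a(v)$ in $T_1$ and by $b(v)$ in $T_2$. The level of a node is its distance from the root. Logarithms are binary, and for a statement $P$ we let $[P]$ be 1 if $P$ holds and 0 otherwise.

A \emph{pair} $(u,v)$ consists of a \emph{left node} $u$ of $T_1$ and a \emph{right node} $v$ of $T_2$. The pairs $\ell_v=(v,v)$ are \emph{loops}, and all other pairs are \emph{arcs}. If neither node of $e=(u,v)$ is a root, the \emph{parent} of $e$ is the pair $p(e)=(a(u),b(v))$. Two distinct pairs \emph{clash} if they have the same left node or the same right node, so a set of pairs without clashes is a matching. We identify a permutation $\pi$ with the matching $\{(u,\pi(u)):u\in[n]\}$.

Everywhere except in Section~\ref{sec:perm}, the trees have a common root $r$, and we write $V=[n]\setminus\{r\}$ and $d=d(T_1,T_2)$. For a permutation $\pi$ that fixes $r$, let
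\[
\cost(\pi)=\|\pi\|+|\{e\in\pi\setminus\{\ell_r\}:p(e)\notin\pi\}|.
\]
The next lemma is essentially from~\cite{BBDP}.

\begin{lemma}\label{lem:cost}
The distance $d$ is the minimum of $\cost(\pi)$ over all permutations fixing $r$. Given such a permutation, a sequence of size $\cost(\pi)$ that turns $T_1$ into $T_2$ can be found in $\cO(n)$ time.
\end{lemma}

\begin{proof}
Take a sequence that turns $T_1$ into $T_2$, and let $\pi$ be the composition of its permutations. Their total size is at least $\|\pi\|$. If the node initially named $u$ is never given a new parent, then at the end $\pi(u)$ is a child of $\pi(a(u))$, that is, $p(u,\pi(u))\in\pi$. So the size of the sequence is at least $\cost(\pi)$.

Conversely, apply $\pi$ and visit the nodes $v\in V$ by increasing level in $T_2$. If the parent of $v$ is not $b(v)$, move $v$ below $b(v)$. This is legal, because the path from $b(v)$ to the root is already the same as in $T_2$ and hence avoids $v$.
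\end{proof}

Our algorithms construct a matching and then extend it to a permutation. The following notions describe the cost of doing so.

\begin{definition}
Let $A$ be a matching that contains $\ell_r$. A label $v\in V$ is \emph{settled} if $\ell_v\in A$ and $p(\ell_v)\in A$. An arc $e\in A$ is \emph{detached} if $p(e)\notin A$. A label is an \emph{end} if it occurs in exactly one arc of $A$. We write $\uns(A)$, $\dtc(A)$ and $\nds(A)$ for the numbers of unsettled labels in $V$, of detached arcs and of ends.
\end{definition}

Comparing the contributions of each pair $(u,\pi(u))$ to the two sides shows that
\begin{equation}\label{eq:cost}
\cost(\pi)=\uns(\pi)+\dtc(\pi).
\end{equation}

\begin{lemma}\label{lem:complete}
A matching $A$ containing $\ell_r$ can be extended in $\cO(n)$ time to a permutation $\pi_A$ that moves only labels occurring in arcs of $A$, and satisfies
\[
\cost(\pi_A)\le\Phi(A),\qquad\text{where}\quad \Phi(A)=\uns(A)+\dtc(A)+\tfrac12\nds(A).
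\]
\end{lemma}

\begin{proof}
Viewed as directed edges on $[n]$, the arcs of $A$ form disjoint cycles and $\nds(A)/2$ paths. Close each path into a cycle with one new arc, and fix every label outside the cycles. The resulting permutation contains $A$. Hence no label becomes unsettled and no arc of $A$ becomes detached, and the bound follows from~\eqref{eq:cost}.
\end{proof}

\begin{example}
Let the root $1$ have children $2$ and $3$ in both trees, and let $4,5,6$ be children of $2$ in $T_1$ and of $3$ in $T_2$. For $A=\{\ell_1,\ell_4,\ell_5,\ell_6,(2,3)\}$, the labels $2$ and $3$ are unsettled ends and no arc is detached, so $\Phi(A)=3$. The permutation $\pi_A$ swaps $2$ and $3$, and has cost $2$.
\end{example}

\section{A Tight Reduction for the Permutation Distance}\label{sec:perm}

In this section $T_1$ and $T_2$ are isomorphic. The pair of their roots is called \emph{good}. Any other pair $(u,v)$ is good if it has a good parent and the subtrees rooted at $u$ in $T_1$ and at $v$ in $T_2$ are isomorphic. The good pairs form a rooted tree $\Pi$.

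For a good pair $e$, let $\gamma(e)$ be the largest number of loops in an isomorphism between its two subtrees. Then $d_\pi(T_1,T_2)$ is $n$ minus the value of $\gamma$ at the root of $\Pi$. As shown in~\cite{BBDP,BBG},
\begin{equation}\label{eq:rec}
\gamma(e)=[e\text{ is a loop}]+\cM(e),
\end{equation}
where $\cM(e)$ is the largest weight of a matching formed by children of $e$ in $\Pi$, each child $e'$ having weight $\gamma(e')$.

Let $s(e)$ be the number of loops in the subtree of $\Pi$ rooted at $e$. Since $\gamma(e)\le s(e)$, we delete from $\Pi$ all pairs with $s(e)=0$. If nothing remains, the distance is $n$. A remaining pair is \emph{essential} if it is a loop or has at least two children. All leaves are loops, so there are fewer than $2n$ essential pairs. Any other pair has a single child, with the same values of $\gamma$ and $s$.

\begin{lemma}\label{lem:build}
In $\cO(n\log n)$ time we can list the essential pairs and their children, and find for each such child its value of $s$ and the highest essential pair in its subtree.
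\end{lemma}

\begin{proof}
Number the isomorphism classes of all subtrees of $T_1$ and $T_2$ in linear time~\cite{AHU}. Going down level by level and sorting, give each node an identifier that encodes its class and the identifier of its parent. A pair is good exactly when its two identifiers agree, so we know all good loops.

After linear preprocessing, lowest common ancestor and level ancestor queries in $T_1$ and $T_2$ take constant time~\cite{lca,la}. The same is then true in $\Pi$. Indeed, ancestors of pairs are taken coordinatewise, and the level of the lowest common ancestor of two pairs is the smaller of the corresponding levels for their left nodes and for their right nodes. If we order siblings in $\Pi$ lexicographically, we can therefore compare two pairs in preorder in constant time.

Sort the good loops in preorder. The essential pairs are these loops and the lowest common ancestors of consecutive ones. After sorting the essential pairs, the nearest essential proper ancestor of each of them, except the first, is its lowest common ancestor with its predecessor. One level ancestor query finds the child through which it is reached. The values of $s$ are then summed bottom-up.
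\end{proof}

Like~\cite{BBG}, we pass from weighted to unweighted matchings by the decomposition theorem of Kao, Lam, Sung and Ting. We need the following case of it.

\begin{lemma}[\cite{KLST}]\label{lem:kao}
Let $G$ be a bipartite graph with positive integer weights, and let $Q$ be a minimum vertex cover of the edges of largest weight. Obtain $G'$ by decreasing the weight of every edge by its number of endpoints in $Q$, and discarding the edges whose weight is no longer positive. The maximum weight of a matching in $G$ equals $|Q|$ plus the maximum weight of a matching in $G'$.
\end{lemma}

A related amortisation over a tree of matching instances appears in~\cite{KLST2}.

\begin{theorem}\label{thm:perm}
Suppose that a maximum matching in a bipartite graph with $m$ edges can be found in $f(m)$ time, where $f(m)/(m\log 2m)$ is nondecreasing. Then the permutation distance can be computed in $\cO(f(n))$ time.
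\end{theorem}

\begin{proof}
The assumption implies $n\log n=\cO(f(n))$, so we can afford Lemma~\ref{lem:build} and sorting all lists of children. We evaluate~\eqref{eq:rec} on the essential pairs, bottom-up. Only pairs $e$ with $k\ge2$ children need attention. Name the children $e_1,\ldots,e_k$ so that the numbers $s_j=s(e_j)$ are nonincreasing. As with the special edges of~\cite{BBG}, we branch on whether the matching uses $e_1$. This leaves two instances of maximum weight matching, each on a subset of $\{e_2,\ldots,e_k\}$.

We solve each instance in rounds $t=s_2,s_2-1,\ldots,1$. Before round $t$ all weights are at most $t$. If some edges have weight $t$, the round finds a maximum matching among them, converts it to a minimum vertex cover in linear time, and applies Lemma~\ref{lem:kao}. Instead of updating the weights, we count for every vertex how many covers have contained it. Only edges with $s_j\ge t$ can have weight $t$, so the round inspects at most $m_t=|\{j\ge2:s_j\ge t\}|$ edges. It takes $\cO(f(m_t))$ time, and
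\begin{equation}\label{eq:f}
f(m_t)\le \frac{f(n)}{n\log 2n}\cdot m_t\log 2m_t .
\end{equation}

We have $j(m+3-j)\ge 2m$ for $2\le j\le m+1$, and hence $m\log 2m\le2\sum_{j=2}^{m+1}\log j$. Together with $js_j\le s(e)$, this gives
\[
\sum_{t=1}^{s_2} m_t\log 2m_t\le 2\sum_{j=2}^k s_j\log j\le 2\sum_{j=1}^k s_j\log\frac{s(e)}{s_j}.
\]
Charge $2\log(s(e)/s_j)$ to each of the $s_j$ loops in the subtree of $e_j$. The charges to a fixed loop telescope along its path to the root, and add up to at most $2\log n$. The total charge is thus at most $2n\log n$, and by~\eqref{eq:f} all rounds together take $\cO(f(n))$ time.
\end{proof}

\section{A Linear-Time \texorpdfstring{$(2+\eps)$}{(2+epsilon)}-Approximation for the Rearrangement Distance}\label{sec:two}

The \emph{demand} of $v\in V$ is $D(v)=\{\ell_v,p(\ell_v)\}$, the set of pairs needed to settle $v$. It is a matching, because $a(v)\ne v\ne b(v)$. Let $B$ be the set of labels $v\in V$ for which $p(\ell_v)$ clashes with $\ell_r$. These labels can never be settled. The following graph on the remaining labels extends the migrations graph of~\cite{BBG}, which records conflicts between siblings of $T_1$.

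\begin{definition}[conflict graph]
The graph $G$ has vertex set $N=V\setminus B$, and $u,v\in N$ are adjacent if a pair of $D(u)$ clashes with a pair of $D(v)$. For $S\subseteq N$, let $\Gamma(S)$ be the set of vertices with a neighbour in $S$. The bipartite graph $H$ has a left and a right copy of $N$, and joins the left copy of $u$ to the right copy of $v$ whenever $u$ and $v$ are adjacent in $G$.
\end{definition}

\begin{lemma}\label{lem:lower}
Every matching $M$ in $H$ satisfies $2|B|+|M|\le 2d$.
\end{lemma}

\begin{proof}
The labels settled by an optimal permutation form an independent set of $G$. By~\eqref{eq:cost}, the other vertices of $G$ form a vertex cover of size at most $d-|B|$. The two copies of this set cover all edges of $H$.
\end{proof}

\begin{lemma}\label{lem:upper}
Given $S\subseteq N$ and $\Gamma(S)$, we can find in $\cO(n)$ time a permutation that fixes $r$ and has cost at most $2|B|+|N|-|S|+|\Gamma(S)|$.
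\end{lemma}

\begin{proof}
The set $I=S\setminus\Gamma(S)$ is independent, so $A=\{\ell_r\}\cup\bigcup_{v\in I}D(v)$ is a matching, and it settles every label of $I$. If a label $w$ occurs in an arc of $A$, then $\ell_w$ clashes with this arc, and so $w\in B\cup\Gamma(I)$. Hence $\pi_A$ has at most $|B|+|\Gamma(I)|$ arcs, and~\eqref{eq:cost} gives
\[
\cost(\pi_A)\le(|B|+|N|-|I|)+(|B|+|\Gamma(I)|).
\]
No vertex of $I$ has a neighbour in $S$, so $\Gamma(I)\subseteq\Gamma(S)\setminus S$. It follows that $|\Gamma(I)|-|I|\le|\Gamma(S)|-|S|$.
\end{proof}

To bring the two bounds close to each other, we run a few phases of the Hopcroft--Karp algorithm~\cite{HK}. A phase augments the matching along a maximal set of disjoint shortest augmenting paths, and after $k$ phases every augmenting path has at least $2k+1$ edges. The graph $H$ may have quadratically many edges, so we do not build it.

\begin{lemma}\label{lem:phase}
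One phase of the Hopcroft--Karp algorithm on $H$ can be performed in $\cO(n)$ time.
\end{lemma}

\begin{proof}
For each of the $2n$ nodes of the two trees, list the vertices whose demand has a pair containing this node, and group them by that pair. Each vertex is on four lists, and the lists are built by radix sort. Two vertices are adjacent exactly when they are in different groups of some list. Keep the nonempty groups of each list, and the members of each group, doubly linked. We can then delete a vertex in constant time. We can also find a remaining neighbour of a given vertex, if there is one, in constant time, by looking at the first two groups of its four lists.

A phase consists of a breadth-first search, which splits the vertices into layers, and a depth-first search through these layers. Both access $H$ only by asking for an unvisited right neighbour of a left vertex, which in the second search has to lie in the next layer. Each search makes $\cO(n)$ such requests. We serve them from a fresh copy of the lists, deleting right vertices as they are visited. Before the second search we use radix sort to split each list by layers, and to give each left vertex pointers to its sublists in the next layer.
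\end{proof}

\begin{theorem}\label{thm:two}
For every $\eps\in(0,1]$, a sequence of size at most $(2+\eps)d(T_1,T_2)$ that turns $T_1$ into $T_2$ can be found in $\cO(n/\eps)$ time.
\end{theorem}

\begin{proof}
Let $M$ be the matching in $H$ after $k=\lceil2/\eps\rceil$ phases, and run one more breadth-first search. Its layers are as follows: $L_0$ is the set of unmatched left vertices, $R_j=\Gamma(L_{j-1})\setminus(R_1\cup\cdots\cup R_{j-1})$, and $L_j$ is the set of vertices matched to $R_j$. An unmatched vertex in $R_j$ would give an augmenting path with $2j-1$ edges. So the disjoint sets $R_1,\ldots,R_k$ consist of matched vertices, and $|R_j|\le|M|/k$ for some $j\le k$.

Let $S=L_0\cup\cdots\cup L_{j-1}$, so that $\Gamma(S)=R_1\cup\cdots\cup R_j$. Since $|L_0|=|N|-|M|$ and $|L_i|=|R_i|$ for $1\le i<j$, we have $|N|-|S|+|\Gamma(S)|=|M|+|R_j|$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower} we obtain a permutation of cost at most $2|B|+(1+1/k)|M|\le(2+\eps)d$, and Lemma~\ref{lem:cost} turns it into a sequence.
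\end{proof}

\section{A \texorpdfstring{$36/19$}{36/19}-Approximation for the Rearrangement Distance}\label{sec:below}

The algorithm has four steps. Step~1 solves a linear program. Steps~2 and~3 round its solution in two different ways, each governed by a threshold. Step~4 tries all thresholds and keeps the best outcome.

\subsection{Step 1: The Linear Program}

There is a variable $x_e$ for every pair $e$, meaning that $e$ is used. There is also a variable $z_e$ for every $e\in V\times V$, meaning that both $e$ and its parent are used. Let $E$ be the set of arcs in $V\times V$. We minimise
\[
\sum_{v\in V}(1-z_{\ell_v})+\sum_{e\in E}(x_e-z_e)
\]
subject to $x,z\ge0$, $x_{\ell_r}=1$ and
\begin{align}
&\textstyle\sum_{w}x_{(v,w)}\le1,\quad \sum_{w}x_{(w,v)}\le1 &&\text{for }v\in[n],\label{lp:match}\\
&z_e\le x_e,\quad z_e\le x_{p(e)} &&\text{for }e\in V\times V,\label{lp:parent}\\
&z_e+z_f\le x_{p(e)} &&\text{for clashing }e,f\in V\times V\text{ with }p(e)=p(f).\label{lp:sibling}
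\end{align}
A permutation $\pi$ fixing $r$ gives the feasible solution $x_e=[e\in\pi]$, $z_e=x_ex_{p(e)}$, whose value is $\cost(\pi)$ by~\eqref{eq:cost}. So the optimum $\LP$ is at most $d$.

We compute an optimal solution $(x,z)$ in polynomial time. Note that $x_e=0$ for every arc $e\notin E$. For $t\in[0,1]$ define
\[
U(t)=|\{v\in V:z_{\ell_v}\le t\}|,\qquad C(t)=|\{e\in E:z_e\le t<x_e\}|.
\]
The function $U$ is nondecreasing, and
\begin{equation}\label{eq:integral}
\int_0^1\bigl(U(t)+C(t)\bigr)\,dt=\LP\le d.
\end{equation}

\subsection{Step 2: Rounding the Large Values}

\begin{lemma}\label{lem:one}
For $t\in[1/2,1)$, the set $A_t=\{e:x_e>t\}$ is a matching containing $\ell_r$, and
\[
\Phi(A_t)\le U(t)+C(t)+\tfrac12U(1-t).
\]
\end{lemma}

\begin{proof}
It is a matching by~\eqref{lp:match}. If $z_e>t$, then both $e$ and $p(e)$ are in $A_t$ by~\eqref{lp:parent}. Hence $\uns(A_t)\le U(t)$ and $\dtc(A_t)\le C(t)$. If $v$ is an end, then $\ell_v$ clashes with an arc of $A_t$, so $z_{\ell_v}\le x_{\ell_v}<1-t$. Hence $\nds(A_t)\le U(1-t)$.
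\end{proof}

Averaging this bound over $t\in[1/2,1)$ gives at most $2\,\LP$. To do better, we have to settle some of the labels with $z_{\ell_v}\le1/2$.

\subsection{Step 3: Rounding the Values Close to One Half}

Fix $\theta\in(1/3,1/2)$. A pair $e$ is \emph{full} if $x_e>1-\theta$, and \emph{half} if $\theta<x_e\le1-\theta$. All half pairs are in $V\times V$. By~\eqref{lp:match}, a full pair clashes with no full or half pair, and each node of either tree belongs to at most two half pairs.

A half pair $e$ is \emph{loose} if $z_e\le\theta$. It is \emph{linked} if $z_e>\theta$ and $p(e)$ is half. By~\eqref{lp:parent}, a half pair that is neither loose nor linked has a full parent. Joining every linked pair to its parent arranges the half pairs into a rooted forest, whose trees we call \emph{clusters}.

\begin{lemma}\label{lem:structure}
Let $e$ and $f$ be clashing half pairs.
\begin{enumerate}
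\item[(i)] If $e$ is linked, then $f$ is linked or loose.
\item[(ii)] If both are linked, then $p(e)\neq p(f)$.
\item[(iii)] The pairs $e$ and $f$ are in different clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e$ and $f$ share a node, so do their parents. In (i) the pair $p(e)$ is half, so $p(f)$ cannot be full. In (ii), equality would give $x_{p(e)}\ge z_e+z_f>2\theta>1-\theta$ by~\eqref{lp:sibling}, although $p(e)$ is half.

For (iii), suppose that $e$ and $f$ are in one cluster. The level of their common node determines their distance from the root of the cluster, so both are at the same distance $k$. Applying (ii) $k$ times shows that their $k$-th ancestors are distinct, a contradiction.
\end{proof}

\paragraph{The Random Matching.}
We toss independent fair \emph{coins}: one coin $\xi_u$ for every $u\in V$, and two further coins $J$ and $Z$. A \emph{literal} is a coin or its negation. We repeatedly use the fact that a conjunction of at most three distinct literals, no two of them opposite, holds with probability at least $1/8$. Every half pair $e$ is assigned three literals, by rules that do not depend on the outcomes of the coins.

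\begin{description}
\item[The proposal $X_e$.] Process $T_1$ top-down. A node $u$ is \emph{fresh} if it is the left node of a half pair that is not linked. If $u$ is fresh, one of its half pairs receives $\xi_u$, and the other, if it exists, receives $\neg\xi_u$. If $u$ is not fresh, each of its half pairs $e$ receives $X_e=X_{p(e)}$.

\item[The priority $Y_e$.] Process $T_2$ top-down. A linked pair receives $Y_e=Y_{p(e)}$. Every other half pair receives $J$ or $\neg J$, chosen so that two half pairs with the same right node have opposite priorities. When both pairs are linked, their priorities are opposite by Lemma~\ref{lem:structure}(ii) and induction.

\item[The clearance $W_e$.] If another half pair $f$ has the same right node as $e$, and $X_f$ and $X_e$ use different coins, then $W_e=\neg X_f$. Otherwise $W_e=Z$.
\end{description}

The half pair $e$ is \emph{selected} when the event
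\[
S_e=X_e\wedge(Y_e\vee W_e)
\]
occurs. Its three literals use three different coins, so $\Pr[S_e]=3/8$. Let $A'_\theta$ consist of all full pairs and all selected half pairs.

\begin{lemma}\label{lem:literals}
Two half pairs with the same left node have opposite proposals. The proposals of two half pairs with the same right node are opposite or use different coins. The set $A'_\theta$ is always a matching containing $\ell_r$.
\end{lemma}

\begin{proof}
The first claim holds by definition at a fresh node, and by Lemma~\ref{lem:structure}(ii) and induction at any other node. Each literal used as a proposal is introduced at a single pair, and is passed on only within the cluster of that pair. By Lemma~\ref{lem:structure}(iii), two half pairs with the same right node therefore receive different literals, which is the second claim.

The pair $\ell_r$ is full, so it remains to exclude a clash between two selected pairs $e$ and $f$. Their proposals are both true, and hence not opposite. So $e$ and $f$ share their right node, and $W_e=\neg X_f$ and $W_f=\neg X_e$ are both false. But one of the priorities $Y_e,Y_f$ is false as well, a contradiction.
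\end{proof}

\paragraph{Agreement with the Parents.}
For a linked pair $e$ let $\lambda(e)=\Pr[S_e\wedge\neg S_{p(e)}]$, and for every other pair let $\lambda(e)=0$. Call $v\in V$ \emph{lonely} if exactly one half pair has right node $v$.

\begin{lemma}\label{lem:loss}
If there are $L$ loose pairs and $K$ lonely labels, then $\sum_e\lambda(e)\le\frac38L+\frac1{16}K$.
\end{lemma}

\begin{proof}
Call a linked pair \emph{reset} if its left node is fresh, and \emph{steady} otherwise. By Lemma~\ref{lem:structure}(i), a reset pair shares its left node with a loose pair. A node has at most two half pairs, so there are at most $L$ reset pairs. Give a credit of $1/4$ to each reset pair, $1/8$ to each loose pair, and $1/16$ to each lonely label. The total is at most $\frac38L+\frac1{16}K$. We show that, for every node $v$ of $T_2$, the credits of $v$ and of the pairs with right node $v$ cover the values of $\lambda$ on these pairs.

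Let $e$ be linked and write $e'=p(e)$. The literal $Y_e=Y_{e'}$ is independent of all proposals and clearances. Conditioning on it gives
\begin{equation}\label{eq:lambda}
\lambda(e)=\tfrac38-\tfrac12\Pr[X_e\wedge X_{e'}]-\tfrac12q(e),\qquad\text{where}\quad q(e)=\Pr[X_e\wedge X_{e'}\wedge W_e\wedge W_{e'}].
\end{equation}
If $e$ is steady, then $X_e=X_{e'}$. If $e$ is reset, then $X_e$ uses the coin of its left node and $X_{e'}$ uses the coin of a proper ancestor of that node. So~\eqref{eq:lambda} becomes
\begin{equation}\label{eq:lambda2}
\lambda(e)=\tfrac18-\tfrac12q(e)\quad\text{if $e$ is steady},\qquad
\lambda(e)=\tfrac14-\tfrac12q(e)\quad\text{if $e$ is reset}.
\end{equation}

A reset pair is covered by its own credit. We may thus assume that some steady pair $f$ has right node $v$, and we write $f'=p(f)$. By Lemma~\ref{lem:structure}(i) there are four cases.

\emph{Case 1: $f$ is the only half pair at $v$.} Then $v$ is lonely and $W_f=Z$. The literal $W_{f'}$ does not use the coin of $X_{f'}=X_f$, and it is not $\neg Z$. Hence $q(f)\ge1/8$ and $\lambda(f)\le1/16$, which is the credit of $v$.

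\emph{Case 2: the other half pair at $v$ is loose.} Its credit covers $\lambda(f)\le1/8$.

\emph{Case 3: the other half pair $e$ is steady.} By Lemma~\ref{lem:structure}(ii), $e'$ and $f'$ are the two half pairs with right node $b(v)$. They have the same proposals as $e$ and $f$, and therefore the same clearances. Thus $S_e=S_{e'}$ and $S_f=S_{f'}$, and $\lambda(e)=\lambda(f)=0$.

\emph{Case 4: the other half pair $e$ is reset.} Again $e'$ and $f'$ are the two half pairs with right node $b(v)$. The literals $X_e$ and $X_{e'}$ use different coins, and by Lemma~\ref{lem:literals} the literal $X_f=X_{f'}$ equals neither of them. Consequently neither of the sets
\[
\{X_f,\neg X_e,\neg X_{e'},Z\},\qquad\{X_e,X_{e'},\neg X_f,Z\}
\]
contains two opposite literals. The literals in $q(f)$ come from the first set. At most three of them are distinct, because $X_f=X_{f'}$. The literals in $q(e)$ come from the second set, as $W_e,W_{e'}\in\{\neg X_f,Z\}$. Here too at most three are distinct: if $Z$ occurs among them, then $\neg X_f$ equals $X_e$ or $X_{e'}$. So $q(e),q(f)\ge1/8$, and~\eqref{eq:lambda2} gives $\lambda(e)+\lambda(f)\le\frac3{16}+\frac1{16}=\frac14$. This is the credit of $e$.
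\end{proof}

\paragraph{Counting the Ends.}
For $v\in V$ let
\[
h(v)=\tfrac12\Pr[v\text{ is an end of }A'_\theta]+\tfrac1{16}[v\text{ is lonely}].
\]
We always have $h(v)\le9/16$. The gain over the factor two comes from the next lemma, which says that an arc entering a label and an arc leaving it are selected together reasonably often.

\begin{lemma}\label{lem:ends}
If $\ell_v$ is full, then $h(v)=0$. If $\ell_v$ is half, then $h(v)\le1/4$.
\end{lemma}

\begin{proof}
If $\ell_v$ is full, then $v$ occurs in no other full or half pair. Suppose that $\ell_v$ is half. Then $v$ occurs in no full arc, in at most one half arc $e=(u,v)$, and in at most one half arc $f=(v,w)$. If at most one of $e$ and $f$ exists, then $h(v)\le\frac12\cdot\frac38+\frac1{16}=\frac14$.

If both exist, then $v$ is not lonely. By Lemma~\ref{lem:literals} we have $X_f=\neg X_{\ell_v}$. By the same lemma, either $X_e=\neg X_{\ell_v}$, or $X_e$ and $X_{\ell_v}$ use different coins, in which case $W_e=\neg X_{\ell_v}$. So $X_f$ is one of $X_e$ and $W_e$. The event $X_e\wedge W_e\wedge Y_f$ has probability $1/8$ and implies both $S_e$ and $S_f$. Hence exactly one of the two arcs is selected with probability at most $\frac38+\frac38-2\cdot\frac18=\frac12$.
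\end{proof}

\paragraph{The Expected Cost.}
We can now add up all the contributions.

\begin{lemma}\label{lem:half}
For every $\theta\in(1/3,1/2)$,
\[
\mathbb{E}\,\Phi(A'_\theta)\le\tfrac34U(\theta)+\tfrac78U(1-\theta)+\tfrac34C(\theta)+\tfrac58C(1-\theta).
\]
\end{lemma}

\begin{proof}
The probability that a half arc $e$ is selected and detached is at most $3/8$ if $e$ is loose, equals $\lambda(e)$ if $e$ is linked, and is zero otherwise. The sum of $\lambda$ over the arcs is its sum over all pairs minus its sum over the loops. Bounding the sum over all pairs by Lemma~\ref{lem:loss}, we obtain
\begin{equation}\label{eq:total}
\mathbb{E}\,\Phi(A'_\theta)\le\sum_{v\in V}c(v)+\tfrac34|\{e\in E:e\text{ is loose}\}|+\sum_{e\in E\text{ full}}\Pr[p(e)\notin A'_\theta],
\end{equation}
where
\[
c(v)=\Pr[v\text{ is unsettled}]-\lambda(\ell_v)+h(v)+\tfrac38[\ell_v\text{ is loose}].
\]
We bound $c(v)$ using~\eqref{lp:parent} and Lemma~\ref{lem:ends}.
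\begin{itemize}
\item If $z_{\ell_v}>1-\theta$, then $\ell_v$ and its parent are full, and $c(v)=0$.
\item If $\theta<z_{\ell_v}\le1-\theta$, then each of $\ell_v$ and $p(\ell_v)$ is full or half, and $\ell_v$ is not loose. If both are half, then $\ell_v$ is linked and $v$ is settled with probability $\frac38-\lambda(\ell_v)$. Otherwise $v$ is settled with probability at least $\frac38$. In both cases $c(v)\le\frac58+\frac14=\frac78$.
\item If $z_{\ell_v}\le\theta$, then $c(v)\le1+\frac14+\frac38=\frac{13}8$ when $\ell_v$ is half, and $c(v)\le1+\frac9{16}<\frac{13}8$ when it is not.
\end{itemize}
Since $\frac{13}8=\frac34+\frac78$, we have $\sum_vc(v)\le\frac34U(\theta)+\frac78U(1-\theta)$.

It remains to bound the last two terms of~\eqref{eq:total}. Every loose arc is counted by $C(\theta)$. A full arc with $z_e>1-\theta$ has a full parent and contributes nothing. A full arc with $\theta<z_e\le1-\theta$ has a full or half parent, so it contributes at most $5/8$, and it is counted by $C(1-\theta)$. A full arc with $z_e\le\theta$ contributes at most $1<\frac34+\frac58$, and it is counted by both $C(\theta)$ and $C(1-\theta)$. The two terms therefore add up to at most $\frac34C(\theta)+\frac58C(1-\theta)$.
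\end{proof}

\subsection{Step 4: Choosing the Best Matching}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given any two trees $T_1$ and $T_2$ on $[n]$ with the same root, finds a sequence of size at most $\frac{36}{19}d(T_1,T_2)$ that turns $T_1$ into $T_2$.
\end{theorem}

\begin{proof}
For a fixed $\theta$, the quantity $\Phi(A'_\theta)$ is a sum of $\cO(n)$ terms. Each term depends on the selection of at most four half pairs, and hence on a constant number of coins. By the method of conditional expectations, we can fix the coins one at a time in polynomial time so that $\Phi(A'_\theta)$ is at most its expectation.

The constructions of Steps~2 and~3 depend only on how $t$, $\theta$ and $1-\theta$ compare with the $\cO(n^2)$ numbers $x_e$ and $z_e$. We can therefore try all essentially different thresholds. Let $A$ be the matching with the smallest value $\ALG=\Phi(A)$ among those found. Then $\ALG$ satisfies the bound of Lemma~\ref{lem:half} for every $\theta\in(1/3,1/2)$, and the bound of Lemma~\ref{lem:one} for every $t\in(2/3,1)$.

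Integrate the former bound with weight 48 and the latter with weight 33. As $48/6+33/3=19$, the sum of the two integrals is
\[
19\,\ALG\le\frac{33}2\int_0^{1/3}U+\int_{1/3}^{1/2}(36U+36C)+\int_{1/2}^{2/3}(42U+30C)+\int_{2/3}^1(33U+33C).
\]
Only the coefficient 42 exceeds 36. Because $U$ is nondecreasing,
\[
6\int_{1/2}^{2/3}U\le U(2/3)\le3\int_{2/3}^1U,
\]
so the excess can be moved to the last integral. Thus $19\,\ALG\le36\int_0^1(U+C)\le36d$ by~\eqref{eq:integral}. Lemmas~\ref{lem:complete} and~\ref{lem:cost} turn $A$ into a sequence of size at most $\ALG$.
\end{proof}

\section{Hardness of Approximating the Rearrangement Distance}\label{sec:hard}

We reduce from systems of linear equations modulo 2, using the following theorem of H{\aa}stad.

\begin{lemma}[\cite{hastad}]\label{lem:hastad}
Fix $\delta\in(0,1/4)$, and consider systems of linear equations modulo 2 with exactly three distinct variables in each equation. It is NP-hard to distinguish the systems in which at least a $1-\delta$ fraction of the equations can be satisfied from those in which at most a $1/2+\delta$ fraction can be satisfied.
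\end{lemma}

\begin{theorem}\label{thm:hard}
For every constant $\rho<47/46$, it is NP-hard to approximate the rearrangement distance within a factor of $\rho$, even if both trees have height three.
\end{theorem}

\begin{proof}
Take a system with $k_0$ variables and $m_0$ equations. We first make sure that any two variables rarely occur together. Let $R=\lceil24k_0/\delta\rceil$, replace each variable by $R$ copies, and replace each equation by the $R^3$ equations obtained by choosing copies of its variables. The new system has $k=k_0R$ variables and $m=m_0R^3$ equations, and any two variables occur together in at most $m_0R$ equations.

The largest satisfiable fraction of the equations is unchanged. In one direction, give all copies of a variable its value. In the other, give each original variable the value of an independent, uniformly random copy. Let $\opt$ be the largest number of equations of the new system that can be satisfied simultaneously.

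Next, in the standard way, replace each equation by four \emph{clauses}, one for each satisfying assignment of its variables. A clause requires three variables $i_1,i_2,i_3$ to take given values $\alpha_1,\alpha_2,\alpha_3$. Exactly one of the four clauses holds if the equation does, and none holds otherwise.

We now construct the trees. For each variable $i$, the root has two children $y_i^0$ and $y_i^1$ in both trees. Each clause has eight nodes of its own. Three of them are $s_1,s_2,s_3$, with
\[
a(s_j)=y_{i_j}^0,\qquad b(s_j)=y_{i_j}^{\alpha_j}.
\]
The other five are leaves in both trees. Their pair of parents $(a(v),b(v))$ is $(s_1,s_2)$ for two of them, $(s_2,s_3)$ for another two, and $(s_3,s_1)$ for the last one. We claim that
\begin{equation}\label{eq:gap}
|d-(24m-\opt)|\le\delta m.
\end{equation}

For the upper bound, take an optimal assignment and swap $y_i^0$ with $y_i^1$ whenever variable $i$ has value~1. These nodes cost at most $2k\le\delta m$ in total. For a satisfied clause, fix all eight nodes. Then $s_1,s_2,s_3$ are settled, and the clause costs 5. For any other clause, use the arcs $(s_1,s_2),(s_2,s_3),(s_3,s_1)$ and fix the leaves. Then the leaves are settled, and the clause costs at most 6. There are $4m$ clauses, so $d\le24m-\opt+\delta m$.

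For the lower bound, take any permutation $\pi$ fixing the root. Give variable $i$ the value 1 if $\pi(y_i^0)=y_i^1$, and the value 0 otherwise. Call a clause \emph{exceptional} if $\pi(y_i^0)\in\{y_{i'}^0,y_{i'}^1\}$ for two of its variables $i\neq i'$. Each $i$ determines at most one such $i'$, so there are at most $4km_0R$ exceptional clauses.

Consider a clause that is not exceptional. Each of the arcs $(s_1,s_2),(s_2,s_3),(s_3,s_1)$ is detached if it belongs to $\pi$, and a leaf can be settled only if its pair of parents belongs to $\pi$. So the eight labels and these three arcs contribute at least $8-g$ to~\eqref{eq:cost}, where
\[
g=|\{j:s_j\text{ is settled}\}|+[(s_1,s_2)\in\pi]+[(s_2,s_3)\in\pi].
\]
Consecutive pairs in the sequence $\ell_{s_1},(s_1,s_2),\ell_{s_2},(s_2,s_3),\ell_{s_3}$ clash. Hence $g\le3$, and equality requires all of $s_1,s_2,s_3$ to be settled. In that case $\pi(y_{i_j}^0)=y_{i_j}^{\alpha_j}$ for all $j$, so our assignment satisfies the clause. This happens for at most $\opt$ clauses. Therefore
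\[
\cost(\pi)\ge6(4m-4km_0R)-\opt\ge24m-\opt-\delta m,
\]
where we used $24km_0R=24k_0m/R\le\delta m$. This proves~\eqref{eq:gap}.

By Lemma~\ref{lem:hastad}, it is NP-hard to distinguish $d\le(23+2\delta)m$ from $d\ge(47/2-2\delta)m$. The ratio of the two bounds exceeds $\rho$ once $\delta$ is small enough.
\end{proof}

\end{document}
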